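\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\large\bf Changing $\alpha$ With Time: A Floor On The Fifth Force\\
That Survives Screening}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
For one unscreened canonical scalar, a drift of the fine structure constant
implies a violation of the equivalence principle of a known size $\eta_*$.
We extend this relation to the fully nonlinear regime. Take any number of
scalars with a causal, stable, first-derivative Lagrangian and an arbitrary
function $\alpha(\phi)$. We show that the E\"otv\"os ratio, averaged over
the gravitational field of any source, is at least $\eta_*/2$. The factor
$1/2$ is optimal, and in general the average cannot be removed. For light
fields with shift-symmetric kinetic terms and linear $\ln\alpha$, the bound
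holds at each radius, and the force measured today limits the drift at every
past epoch. In this class MICROSCOPE gives
$|\Delta\alpha/\alpha|<1.7\times10^{-4}$ since recombination, provided the
scalar energy never exceeded its present value by more than a tenth of the
matter density.

\newpage
\section{Introduction}

A field that makes $\alpha$ change with time also couples to the
electromagnetic energy of nuclei. Dvali and Zaldarriaga \cite{dz} observed
that the resulting force cannot be made arbitrarily weak, because the
Universe has only a limited amount of kinetic energy to give to the field.
Their estimate was later turned into a relation among observables
\cite{wetterich,dent,dsw}. If only $\alpha$ varies, it reads
\begin{equation}
\eta=\eta_*\equiv Q_S\,\Delta Q\,
\frac{(\dot\alpha/\alpha)^2}{4\pi G\,(\rho_\phi+p_\phi)} .
\label{star}
\end{equation}
Here $\eta$ is the E\"otv\"os ratio of two test bodies, and
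$Q=\partial\ln m/\partial\ln\alpha$ is the sensitivity of a mass to
$\alpha$. The source has $Q_S>0$ and the test bodies differ by $\Delta Q>0$.

Equation (\ref{star}) assumes a single canonical field that responds
linearly to matter. A recent comparison of clocks with free fall explicitly
sets aside kinetic, multi-field and screened models \cite{melchiorri}. The
bound $\Delta\alpha/\alpha<5\times10^{-4}$ at recombination of Vacher and
Sch\"oneberg \cite{vs} likewise concerns one field, with an untuned
potential. The restriction matters, since fifth forces can be suppressed by
potentials and nonlinear couplings \cite{cham}, by kinetic terms
\cite{kmou}, and by interactions among several fields \cite{brax}. Limits on
particular mechanisms are known. There are no-go theorems for single-field
chameleons \cite{whk}, and derivative screening does not hide a drift of $G$
\cite{bde}. Closest to our work, the positivity conditions of \cite{adams}
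obstruct kinetic screening of a single light field \cite{aoki}. We know of
no earlier lower bound in terms of $\dot\alpha$ that covers all these
mechanisms together.

In this note we derive such a bound. The idea is that a source can always
lower its energy by advancing or delaying the cosmological evolution in its
neighborhood. The gain is fixed by $\dot\alpha$, while Lorentz invariance
and causality limit the cost in terms of $\rho_\phi+p_\phi$. The true field
configuration must do at least as well. This gives two results:
\begin{itemize}
\item For arbitrary potentials, kinetic terms and $\alpha(\phi)$, the mean
E\"otv\"os ratio is at least $\eta_*/2$, and the constant cannot be improved
(Eq.~(\ref{one})).
\item For light shift-symmetric fields, the E\"otv\"os ratio {\it today}, at
{\it each} radius, is at least half the value of $\eta_*$ at {\it any} epoch,
up to a negligible term (Eq.~(\ref{two})).
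\end{itemize}
Two ingredients are borrowed. A local shift of time, with gradient energy
set by $\rho+p$ at quadratic order, is the Goldstone mode of cosmological
effective field theory \cite{eft}. Its use as a trial configuration is
modeled on Leggett's bound on the superfluid fraction \cite{leggett}.

\section{Minimal Fifth Force from Changing $\alpha$}

Consider scalars $\phi^I$, elementary or composite, minimally coupled to
gravity, with a smooth Lagrangian
\begin{equation}
L=L(\phi^I,X^{IJ}),\qquad
X^{IJ}=\tfrac12\left(\dot\phi^I\dot\phi^J-\nabla\phi^I\cdot\nabla\phi^J\right).
\label{lag}
\end{equation}
They couple to matter through an arbitrary smooth function
$\sigma(\phi)=\ln\alpha$. For the cosmological solution $\bar\phi(t)$ we
write
\begin{equation}
v^I=\dot{\bar\phi}^I,\qquad \gamma=\dot\alpha/\alpha,\qquad
h=\rho_\phi+p_\phi .
\end{equation}

Place an isolated, non-relativistic source of density $\rho_S\geq0$ and size
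$R$ at rest in this background, and write $\phi=\bar\phi+\psi$. We work in a
ball of radius $\ell$, with $R\ll\ell\ll H^{-1}$. Both $\psi$ and the
Newtonian potential $\Phi$ vanish on its boundary, so that
$\nabla^2\Phi=4\pi G\rho_S$ and $\Phi\leq0$. We make the approximations
usual in studies of screening: $\psi$ is static, it is sourced through its
coupling to matter and not through the metric, and masses are linearized in
the small change $\delta\sigma=\sigma(\bar\phi+\psi)-\sigma(\bar\phi)$.
Nothing is linearized in $\psi$.

By the background equation of motion, the terms of (\ref{lag}) linear in
$\psi$ and $\dot\psi$ form a total derivative. Subtracting them and setting
$\dot\psi=0$ gives the energy
\begin{align}
E[\psi]&=E_0[\psi]+Q_S\int\rho_S\,\delta\sigma\,d^3x,
\qquad E_0=\int u\,d^3x, \label{energy}\\
u&=\bar L+\bar L_{,I}\,\psi^I
-L\left(\bar\phi+\psi,\tfrac12(v^Iv^J-\nabla\psi^I\cdot\nabla\psi^J)\right),
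\label{u}
\end{align}
where a bar denotes the background and
$L_{,I}=\partial L/\partial\phi^I$. We make two assumptions about the theory.

{\it Causality.} $L$ is convex in the velocities $\dot\phi^I$, for all
$\phi$ and $\nabla\phi$. By Lorentz invariance, this says that the kinetic
matrix of fluctuations is non-negative for every observer. It excludes
ghosts, and also superluminal modes, whose kinetic term changes sign in a
sufficiently boosted frame \cite{adams}.

{\it Stability.} The fields are in their state of lowest energy, both with
and without the source. That is, $E_0\geq0$ and the actual profile minimizes
$E$.

Two test bodies have relative acceleration $-\Delta Q\,\nabla\sigma$. Its
component along gravity defines the local E\"otv\"os ratio, which we average
with the Newtonian field energy as the weight:
\begin{equation}
\eta({\bf x})=\Delta Q\,\frac{\nabla\sigma\cdot\nabla\Phi}{|\nabla\Phi|^2},
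\qquad
\bar\eta=\frac1W\int\eta\,|\nabla\Phi|^2d^3x,
\qquad W=\int|\nabla\Phi|^2d^3x .
\end{equation}
For an unscreened field $\eta$ is constant and equal to $\bar\eta$. In
general, integration by parts gives
\begin{equation}
W=-4\pi G\int\rho_S\Phi\,d^3x,\qquad
\bar\eta=-\frac{4\pi G\,\Delta Q}{W}\int\rho_S\,\delta\sigma\,d^3x .
\label{parts}
\end{equation}

{\bf The cost of a gradient.} Fix a point $\phi$ and a vector $b^I$ in field
space, and take $\partial_\mu\phi^I=b^Ik_\mu$. The Lagrangian reduces to a
function of one variable,
\begin{equation}
P_b(y)=L\left(\phi,\tfrac12\,y\,b^Ib^J\right),\qquad y=k_0^2-{\bf k}^2 .
\end{equation}
Convexity in $k_0$ requires $P_b'(y)+2k_0^2P_b''(y)\geq0$. Since $k_0$ can
be taken arbitrarily large at fixed $y$,
\begin{equation}
P_b''(y)\geq0\quad\hbox{for all }y .
\label{convex}
\end{equation}
This is the familiar single-field condition \cite{adams}, applied along one
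direction of field space. On the cosmological solution $P_v(1)=p_\phi$ and
$2P_v'(1)=v^I\partial L/\partial\dot\phi^I=h$. A convex function lies above
its tangent, so
\begin{equation}
P_v(1-\epsilon^2)\geq p_\phi-\tfrac12h\,\epsilon^2
\label{tangent}
\end{equation}
for every $\epsilon$, however large.

{\bf The general bound.} Let the present time be $t=0$ and let
$\gamma\neq0$. Then $v\neq0$, and we can choose field coordinates in which
the nearby part of the trajectory is $\bar\phi(t)=\bar\phi(0)+vt$. Choose
$h_*$ and $\tau$ such that
\begin{equation}
h(t)\leq h_*,\qquad |\ddot p_\phi(t)|\leq\frac{h_*}{\tau^2},\qquad
|\dot\gamma(t)|\leq\frac{|\gamma|}{\tau}
\label{slow}
\end{equation}
for $|t|\leq T$, where $\gamma=\gamma(0)$ and
\begin{equation}
T=|c|\max|\Phi|,\qquad c=\frac{Q_S\gamma}{4\pi Gh_*} .
\end{equation}
These conditions involve only the cosmological history. For a cosmological
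drift $\tau\sim H^{-1}$.

Now consider the trial configuration
\begin{equation}
\psi^I_{\rm tr}=v^I\xi({\bf x}),\qquad \xi=c\,\Phi ,
\end{equation}
in which the fields at ${\bf x}$ take their cosmological values at time
$\xi({\bf x})$. In our coordinates $\bar L_{,I}v^I=\dot p_\phi(0)$. Applying
(\ref{tangent}) at time $\xi$, with $\epsilon=|\nabla\xi|$, we find
\begin{equation}
u\leq p_\phi(0)+\dot p_\phi(0)\,\xi-p_\phi(\xi)+\tfrac12h(\xi)|\nabla\xi|^2
\leq\tfrac12h_*\left(\frac{\xi^2}{\tau^2}+|\nabla\xi|^2\right).
\end{equation}
The lowest Dirichlet eigenvalue of the ball is $\pi^2/\ell^2$, and therefore
\begin{equation}
E_0[\psi_{\rm tr}]\leq\tfrac12h_*c^2W
\left(1+\frac{\ell^2}{\pi^2\tau^2}\right).
\label{cost}
\end{equation}
Next, $\gamma\xi\leq0$ everywhere and $|\xi|\leq T$. Hence (\ref{slow})
gives
$\delta\sigma\leq\gamma\xi+|\gamma|\xi^2/2\tau\leq\gamma\xi\,(1-T/2\tau)$.
With (\ref{parts}), the interaction energy of the trial configuration obeys
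\begin{equation}
Q_S\int\rho_S\,\delta\sigma_{\rm tr}\,d^3x
\leq-h_*c^2W\left(1-\frac{T}{2\tau}\right).
\label{gain}
\end{equation}
For the actual profile, stability and the sum of (\ref{cost}) and
(\ref{gain}) imply
\begin{equation}
Q_S\int\rho_S\,\delta\sigma\,d^3x\;\leq\;E[\psi]\;\leq\;E[\psi_{\rm tr}]
\;\leq\;-\tfrac12h_*c^2W(1-\delta),
\label{chain}
\end{equation}
where $\delta=T/\tau+\ell^2/\pi^2\tau^2$. Inserting this in (\ref{parts}) we
obtain our first result,
\begin{equation}
\boxed{\;\bar\eta\;\geq\;\frac{1-\delta}{2}\;Q_S\,\Delta Q\;
\frac{(\dot\alpha/\alpha)^2}{4\pi G\,h_*}\;}
\label{one}
\end{equation}
It holds for a source of any shape.

The correction $\delta$ is tiny. For the Earth $Q_S\approx2\times10^{-3}$
and $|\Phi|\sim10^{-9}$. Even with $|\gamma|=10^{-5}H$ and
$4\pi Gh_*=0.1H^2$, the time $T$ is under two minutes and
$\delta\sim10^{-16}$. We may then take $h_*=h$, and (\ref{one}) becomes
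\begin{equation}
\bar\eta\geq\frac{\eta_*}{2}
=\frac{Q_S\,\Delta Q}{3\,\Omega_\phi(1+w_\phi)}
\left(\frac{\dot\alpha}{\alpha H}\right)^2 ,
\end{equation}
with $w_\phi=p_\phi/\rho_\phi$. If $h$ is far smaller, (\ref{one}) can still
be used with any convenient upper limit $h_*$.

The smallness of $T$ explains why the form of the potential and of
$\alpha(\phi)$ drops out: the trial configuration uses only a few minutes of
cosmic history. Screening can make the force much weaker than the bare
couplings suggest, but it cannot take $\bar\eta$ below this floor.

If the response happens to be linear, $E_0$ is quadratic and the interaction
energy at the minimum equals $2E$. The first step of (\ref{chain}) then
gains a factor of two, so $\bar\eta\geq\eta_*$. One canonical field
saturates this, which is Eq.~(\ref{star}).

{\bf The factor $1/2$ is optimal.} Take, in flat space,
\begin{equation}
L=-\tfrac12(\partial\theta)^2
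-\tfrac{\kappa}{2}\left[(\partial\chi)^2+m^2\chi^2\right],\qquad
\sigma=\left(1-F(\chi)\right)\lambda\theta-F(\chi)D+{\rm const},
\end{equation}
where $F$ rises smoothly from $0$ for $\chi\leq1/2$ to $1$ for $\chi\geq1$.
The theory is causal and has $E_0\geq0$. The background is $\theta=vt$,
$\chi=0$, for which $\delta=0$. Let the source be a thin spherical shell,
considered at $t=0$, and define
\begin{equation}
J=Q_S\rho_S,\qquad q=\int J,\qquad x=\frac1q\int J(1-F),\qquad
D_0=\frac{\lambda^2Q_S|\Phi(R)|}{4\pi G}.
\end{equation}
Without $\chi$ we would have $\int J\delta\sigma=-qD_0$ and
$\bar\eta=\eta_*$. Choose any $D>D_0/2$.

At fixed $\chi$, minimizing over $\theta$ gives the Coulomb energy $-U$ of
the charge density $\lambda J(1-F)$. The Green function is positive and
$0\leq F\leq1$, so $0\leq U\leq xqD_0/2$. Thus
\begin{equation}
E\geq-qD+xq\,(D-D_0/2).
\end{equation}
On the other hand, any fixed profile with $\chi=1$ on the shell and
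$\theta=0$ has $E=-qD+O(\kappa)$. The minimum therefore has $x=O(\kappa)$.
As $\kappa\to0$,
\begin{equation}
\int J\delta\sigma=-(1-x)qD-2U\;\to\;-qD,\qquad
\frac{\bar\eta}{\eta_*}\to\frac{D}{D_0},
\end{equation}
and this ratio can be as close to $1/2$ as we wish.

The example also shows that the average is needed. At the minimum
$0\leq\chi\leq1$, so $\chi\leq e^{-m(r-R)}$ outside the shell. Beyond a
distance $1/m$ we thus have $F=0$, and the force is due to the charge $xq$,
which tends to zero. No bound at a prescribed radius can hold for all
theories (\ref{lag}).

{\bf A bound at each radius and for all epochs.} A local bound does hold in
the class where kinetic screening operates,
\begin{equation}
L=K(X^{IJ})-V(\phi),\qquad \sigma=\lambda_I\phi^I+{\rm const}.
\label{shift}
\end{equation}
The function $K$ is restricted only by causality and stability. We take the
fields to be light today, meaning that the curvature of $V$ is negligible in
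(\ref{u}). Elsewhere in field space $V$ is arbitrary.

For a spherical source and a spherical profile, put $e^I=d\psi^I/dr$. An
integration by parts brings (\ref{energy}) to the form
\begin{equation}
E=\int\left[f(e)-s(r)\,\lambda_Ie^I\right]d^3x,\qquad
s(r)=\frac{Q_S\,g(r)}{4\pi G},
\label{radial}
\end{equation}
where $g(r)=d\Phi/dr$ and, with indices suppressed,
\begin{equation}
f(e)=K\left(\tfrac12vv\right)-K\left(\tfrac12vv-\tfrac12ee\right).
\end{equation}
The function $e(r)$ is unconstrained. Stability therefore means that
$f\geq0$ and that the actual $e(r)$ minimizes the integrand of
(\ref{radial}) at each radius. (If $f$ is convex, any regular static
spherical solution has these properties.)

Let $b^I$ be the cosmological velocity at {\it any} time $t$. Because $K$
and $\lambda_I$ do not depend on $\phi$, we have $\lambda_Ib^I=\gamma(t)$
and $2P_b'(1)=h(t)$. Denote the present value of $h$ by $h_0$. Then for every
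real $\epsilon$,
\begin{align}
K\left(\tfrac12vv-\tfrac12\epsilon^2bb\right)
&\geq K\left(-\tfrac12\epsilon^2bb\right),\\
K\left(-\tfrac12\epsilon^2bb\right)
&\geq K(0)-\epsilon^2P_b'(0)\geq K(0)-\tfrac12h(t)\,\epsilon^2,\\
K\left(\tfrac12vv\right)&\leq K(0)+P_v'(1)=K(0)+\tfrac12h_0 .
\end{align}
The first line holds because $K$ is even and convex in the velocities, and
so is smallest when they vanish. The other two follow from (\ref{convex}).
Together they give $f(\epsilon b)\leq\frac12h_0+\frac12h(t)\epsilon^2$.
Comparing the actual gradient $e$ with the trial value $\epsilon b$, we find
\begin{equation}
-s\,\lambda_Ie^I\leq f(e)-s\,\lambda_Ie^I
\leq\tfrac12h_0+\tfrac12h(t)\,\epsilon^2-s\,\gamma(t)\,\epsilon .
\end{equation}
This can hold for all $\epsilon$ only if $h(t)\geq0$ and
\begin{equation}
s^2\gamma(t)^2\leq h(t)\left(h_0+2s\,\lambda_Ie^I\right).
\label{disc}
\end{equation}
Since $\eta(r)=\Delta Q\,\lambda_Ie^I/g(r)$, we arrive at our second result,
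\begin{equation}
\boxed{\;\eta_{\rm today}(r)\;\geq\;\tfrac12\sup_t\,\eta_*(t)-\eta_c(r)\;}
\qquad
\eta_c=\frac{2\pi Gh_0\,\Delta Q}{Q_S\,g(r)^2}.
\label{two}
\end{equation}
In low Earth orbit $H_0/g\approx8\times10^{-11}$, so that
$\eta_c\approx5\times10^{-21}\,\Omega_\phi(1+w_\phi)$, which we drop.

Note that (\ref{two}) does not assume a constant effective coupling. For one
field, for example, $\eta_*\propto\lambda^2/K'(X)$, and this could have been
much larger in the past than it is now. The nonlinear field of the Earth is
nevertheless sensitive to the earlier value.

{\bf Limits on the history of $\alpha$.} MICROSCOPE found
$\eta({\rm Ti,Pt})=(-1.5\pm2.3\pm1.5)\times10^{-15}$ \cite{microscope}, or
$|\eta|<6.9\times10^{-15}$ at 95\% confidence. The charges of \cite{dd}, as
evaluated in \cite{melchiorri}, are $Q_S=1.90\times10^{-3}$ and
$\Delta Q=1.94\times10^{-3}$. In any theory (\ref{shift}), at every epoch,
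Eq.~(\ref{disc}) then gives
\begin{equation}
\left|\frac{\dot\alpha}{\alpha}\right|\leq d\,\sqrt{4\pi Gh},\qquad
d\equiv\left(\frac{2\eta}{Q_S\Delta Q}\right)^{1/2}<6.1\times10^{-5}.
\label{rate}
\end{equation}
It remains to integrate this over time, as was done for a canonical field in
\cite{dent}. We assume a flat Universe and $\dot\rho_\phi=-3Hh$, neglecting
the exchange of energy with matter. Put
$\Delta\rho(z)=\rho_\phi(z)-\rho_\phi(0)$, which is non-negative since
$h\geq0$.

The Schwarz inequality gives
\begin{equation}
\left(\int\sqrt h\,dt\right)^2\leq\int3Hh\,dt\int\frac{dt}{3H}
=\frac{\Delta\rho}{3}\int_0^z\frac{dz'}{(1+z')H^2}.
\end{equation}
Because $H^2\geq H_0^2[\Omega_m(1+z)^3+\Omega_\phi]$, with
$\Omega_m=1-\Omega_\phi$, the last integral is at most
$\ln(1/\Omega_m)/3H_0^2\Omega_\phi$. Using
$4\pi G\rho_\phi(0)=\frac32H_0^2\Omega_\phi$ we obtain
\begin{equation}
\eta_{\rm today}\geq\frac{3\,Q_S\Delta Q}{\ln(1/\Omega_m)}\;
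\frac{\rho_\phi(0)}{\Delta\rho(z)}\;\left(\Delta\ln\alpha\right)^2
\approx9\times10^{-6}\,\frac{\rho_\phi(0)}{\Delta\rho(z)}\,
\left(\Delta\ln\alpha\right)^2
\end{equation}
for $\Omega_m=0.3$. This replaces the estimate of \cite{dz} by an inequality
that needs no model of $w_\phi(z)$.

At high redshift it is more useful to compare $\Delta\rho$ with the matter
density. Suppose that $\Delta\rho\leq\nu\rho_m$ back to redshift $z$, and
let $N=\ln(1+z)$. We have $d\Delta\rho/dN=3h$, $\rho_m\propto e^{3N}$ and
$H^2\geq8\pi G\rho_m/3$. Integrating by parts,
\begin{equation}
\int_0^N\frac{4\pi Gh}{H^2}\,dN'
\leq\frac12\left[\frac{\Delta\rho}{\rho_m}
+3\int_0^N\frac{\Delta\rho}{\rho_m}\,dN'\right]\leq\frac\nu2\,(1+3N).
\end{equation}
The Schwarz inequality applied to (\ref{rate}) now yields
\begin{equation}
|\Delta\ln\alpha|\leq d\left[\tfrac12\nu N(1+3N)\right]^{1/2}
<5.4\times10^{-4}\sqrt\nu\qquad(z=1100).
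\label{rec}
\end{equation}
For the illustrative value $\nu=0.1$ this is $1.7\times10^{-4}$, a third of
the limit of \cite{vs}. The hypotheses differ. That limit uses clocks, for
one canonical field with an untuned potential. Ours needs the fields to be
light today and needs a value of $\nu$. In exchange it allows any number of
fields and any causal, stable kinetic function, and it cannot be avoided by
tuning the fields to stop at the present time.

\section{Discussions}

We have shown that the link between a changing $\alpha$ and a fifth force
does not rest on linearity, on canonical kinetic terms, or on there being a
single field. Causality and stability preserve it to within a factor of two,
on average in general and at each radius for the theories (\ref{shift}). At
low redshift, clocks \cite{clock} and quasar spectra \cite{espresso} still
constrain $\alpha$ more tightly than (\ref{rate}). The advantage of
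(\ref{rate}) is that one measurement covers all epochs. We close with the
ways in which our conclusions can be avoided.

{\bf Superluminal and higher-derivative theories.} Causality cannot be
dropped. The single-field function $K=X+X^3/\Lambda^8$ has $f\geq0$, but it
violates (\ref{convex}) at $X<0$. Minimizing (\ref{radial}) gives
$e\propto s^{1/5}$ at large $s$, so $\eta/\eta_*\to0$. Theories of the
Vainshtein type contain second derivatives and lie outside (\ref{lag}).

{\bf Hiding the force from a given experiment.} Equation (\ref{one}) says
that the force exists, but not where. It can be confined to a surface layer,
and extended test masses may themselves be screened. If the Galaxy pins the
fields, the drift that enters (\ref{one}) for the Earth is that of the
surrounding medium. A nonlinear $\sigma(\phi)$ may also have been steep in
the past and flat today, which is why (\ref{two}) and its consequences are
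restricted to (\ref{shift}). We do not know whether the factor $1/2$ is
optimal within that class.

{\bf Departures from equilibrium.} We have not treated metastable profiles,
rapidly oscillating backgrounds, or sources that move faster than the sound
speed of the fields. Nor have we included the gradient of $\alpha$ that
gravity alone induces when $\alpha$ depends directly on the density of a
clustering dark component.

{\bf Variation of other constants.} If several constants vary, their effects
can cancel for a particular source and pair of test bodies. However, the
proof of (\ref{one}) goes through with $Q_S\,\delta\sigma$ replaced by
$\delta\ln m_S$. The mean fifth force on a test body made of the same
material as the source is then at least
$(1-\delta)(\dot m_S/m_S)^2/8\pi Gh_*$ times gravity, with $m_S$ measured in
Planck units. Cancellations can therefore remove the force for all materials
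only by removing the drift of all their masses.

\begin{thebibliography}{99}
\bibitem{dz} G. Dvali and M. Zaldarriaga,
Phys. Rev. Lett. {\bf 88}, 091303 (2002).
\bibitem{wetterich} C. Wetterich, JCAP {\bf 0310}, 002 (2003).
\bibitem{dent} T. Dent, JCAP {\bf 0701}, 013 (2007) [hep-ph/0608067].
\bibitem{dsw} T. Dent, S. Stern and C. Wetterich, [arXiv:0812.4130].
\bibitem{melchiorri} A. Melchiorri, [arXiv:2611.41301].
\bibitem{vs} L. Vacher and N. Sch\"oneberg, [arXiv:2403.02256].
\bibitem{cham} J. Khoury and A. Weltman,
Phys. Rev. Lett. {\bf 93}, 171104 (2004);
K. A. Olive and M. Pospelov, Phys. Rev. D {\bf 77}, 043524 (2008);
K. Hinterbichler and J. Khoury, Phys. Rev. Lett. {\bf 104}, 231301 (2010).
\bibitem{kmou} E. Babichev, C. Deffayet and R. Ziour,
Int. J. Mod. Phys. D {\bf 18}, 2147 (2009).
\bibitem{brax} P. Brax, C. van de Bruck, A.-C. Davis and A. Smith,
[arXiv:2603.13986].
\bibitem{whk} J. Wang, L. Hui and J. Khoury, [arXiv:1208.4612].
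\bibitem{bde} E. Babichev, C. Deffayet and G. Esposito-Far\`ese,
[arXiv:1107.1569].
\bibitem{adams} A. Adams, N. Arkani-Hamed, S. Dubovsky, A. Nicolis and
R. Rattazzi, JHEP {\bf 0610}, 014 (2006).
\bibitem{aoki} K. Aoki, S. Mukohyama and R. Namba, [arXiv:2107.01755].
\bibitem{eft} P. Creminelli, M. A. Luty, A. Nicolis and L. Senatore,
JHEP {\bf 0612}, 080 (2006);
C. Cheung et al, JHEP {\bf 0803}, 014 (2008).
\bibitem{leggett} A. J. Leggett, Phys. Rev. Lett. {\bf 25}, 1543 (1970).
\bibitem{microscope} P. Touboul et al,
Phys. Rev. Lett. {\bf 129}, 121102 (2022).
\bibitem{dd} T. Damour and J. F. Donoghue,
Phys. Rev. D {\bf 82}, 084033 (2010).
\bibitem{clock} M. Filzinger et al,
Phys. Rev. Lett. {\bf 130}, 253001 (2023).
\bibitem{espresso} M. T. Murphy et al,
Astron. Astrophys. {\bf 658}, A123 (2022).
\end{thebibliography}
\end{document}
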